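\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Smoothed Wasserstein asymptotics]{A Short Proof of the Asymptotics of
the Smoothed $2$-Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Niles-Weed showed that if two sub-Gaussian measures on $\R^d$ share
their moments up to order exactly $n$, then the squared $2$-Wasserstein distance
between their heat flows is asymptotic to an explicit multiple of $t^{-n}$.
We give a short proof of this theorem. For the upper bound, we move Gaussians
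along straight segments and compute the cost with one Gaussian integral. For the
lower bound, we test an optimal coupling against one fixed polynomial. The
argument needs no Malliavin calculus, no regularity theory and no displacement
convexity. With an additional truncation, it also shows that the sub-Gaussian
assumption can be replaced by $2n+2$ finite moments, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}
How quickly does the heat flow bring two probability measures $\mu$ and $\nu$ on
$\R^d$ together? Let $\rho_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and set
\[
W(t)=W_2(\mu*\rho_t,\nu*\rho_t).
\]
Adding the same noise to both sides of a coupling gives $W(t)\le W_2(\mu,\nu)$,
which says nothing about decay. Chen and Niles-Weed~\cite{CNW} found that the
decay is governed by the first moments at which the measures differ. If the tails
are sub-Gaussian and this difference occurs at order $n+1$, then $t^nW(t)^2$
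converges to an explicit positive constant.

Their proof is organized around the solution of a $t$-dependent
Ornstein--Uhlenbeck equation. This solution is constructed and estimated by means
of Meyer's inequalities, a multiplier theorem, Sobolev embedding, and $L^p$ bounds
on Taylor remainders. For the lower bound, its gradient is integrated along a
Wasserstein geodesic. That step requires a density bound, obtained from
displacement convexity, and a comparison between Gaussian weights of different
variances.

In this note, we replace all of these steps by two observations.
\begin{enumerate}
\item No equation has to be solved for the upper bound. Sliding a Gaussian from
the origin to a point $x$, and integrating over $x$ against $\mu-\nu$, produces a
flux with the required divergence. Its energy is exactly a power series in $1/t$,
and the first nonzero term of the series is the answer.
\item No density has to be bounded for the lower bound. After rescaling, the test
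function can be taken to be a polynomial that does not depend on $t$. Convergence
of moments is then enough to pass to the limit.
\end{enumerate}
Apart from elementary properties of $W_2$, the only result on optimal transport
that we use is the Benamou--Brenier inequality, which the original proof uses too.

\subsection{Related work}
Several ingredients come from~\cite{CNW}. Our upper bound keeps their use of the
Benamou--Brenier inequality~\cite{BB} along the linear interpolation, which goes
back to Moser~\cite{Moser}, and their lower bound on the densities by Jensen's
inequality. Our lower bound starts, as do theirs and that of Peyre~\cite{Peyre},
from the Cauchy--Schwarz inequality along the segments of an optimal coupling. Our
test polynomial is, up to scaling, the leading term of their solution. Their paper
also treats $W_p$ for $p\ne2$ and several $f$-divergences, which we do not revisit.

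The closest later work is that of Nietert, Goldfeld and
Kato~\cite[Sections~3 and~5]{NGK}. They bound $W(t)$ by a dual Sobolev norm, and
use a Hermite basis of a Gaussian Sobolev space to identify that norm as a maximum
mean discrepancy. Together, their results give our Proposition~\ref{prop:upper}
with an extra factor of $4$, and so give the rate of decay in the upper bound but
not the constant. The series in that proposition is therefore known; what we add
is its direct derivation from an explicit flux. Building a flux from segments is a
standard device in Beckmann's problem~\cite[Chapter~4]{San}, and the Gaussian
integral we use is familiar from $\chi^2$ computations for mixtures~\cite{IS}.

Under polynomial tails, Paulin and Whalley~\cite[Section~2.1]{PW} prove that
$W_2(\mu*\rho_t,\rho_t)=\mathcal{O}(t^{-1/2})$ whenever $\mu$ is centered and has
a finite fourth moment. The truncation and recentering at the scale of the noise
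that we use in Section~\ref{sec:moments} also appears in their work.
Autran~\cite[Lemma~E.3]{Autran} computes the leading term for $W_1$ on the line
under a moment assumption. We are not aware of an earlier proof of the exact limit
for $W_2$, for general $n$, under $2n+2$ moments.

\subsection{Notation}
Let $\N=\{0,1,2,\dots\}$. For $\alpha\in\N^d$ and $x\in\R^d$, put
$|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and
$x^\alpha=\prod_ix_i^{\alpha_i}$. The set of multi-indices with $|\alpha|=j$ is
$[j]$, and $e_i$ is the $i$th coordinate vector. For a random vector $Z$, put
$\|Z\|_2=(\E|Z|^2)^{1/2}$. The letter $c$ stands for positive constants that may
depend on $d$, $n$, $\mu$ and $\nu$, but on nothing else.

\section{Setting and main results}
Let $X\sim\mu$ and $Y\sim\nu$, and let $G$ be a standard Gaussian vector
independent of both. Whenever the moments exist, write
\[
\Delta_\alpha=\E X^\alpha-\E Y^\alpha,\qquad
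S_j=\sum_{\alpha\in[j]}\frac{\Delta_\alpha^2}{\alpha!}.
\]
We keep the names that~\cite{CNW} gives to the two hypotheses.
\begin{itemize}
\item $\mathbf{E}(\beta)$: both $\E e^{\beta|X-\E X|^2}$ and
$\E e^{\beta|Y-\E Y|^2}$ are finite.
\item $\mathbf{M}(n)$: $\Delta_\alpha=0$ whenever $|\alpha|\le n$, and
$\Delta_\alpha\neq0$ for some $\alpha\in[n+1]$.
\end{itemize}

\subsection{Exact asymptotics under sub-Gaussian tails}
Our main purpose is to prove the following theorem.

\begin{Th}[{\cite[Theorem~2.1]{CNW}}]\label{thm:main}
Let $\beta>0$ and $n\in\N$. Under $\mathbf{E}(\beta)$ and $\mathbf{M}(n)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^n\,W_2^2(\mu*\rho_t,\nu*\rho_t)
=\frac{S_{n+1}}{n+1}
=\frac1{n+1}\sum_{\alpha\in[n+1]}\frac{|\E X^\alpha-\E Y^\alpha|^2}{\alpha!}.
\end{equation}
\end{Th}

Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:lower} the
lower bound. The two sections are independent of each other.

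\subsection{Generalization to polynomial tails}
The same two bounds give a stronger statement, which is not needed for
Theorem~\ref{thm:main}.

\begin{Th}\label{thm:moments}
Let $n\in\N$. If $\E|X|^{2n+2}$ and $\E|Y|^{2n+2}$ are finite and $\mathbf{M}(n)$
holds, then so does~\eqref{eq:main}.
\end{Th}

We prove this in Section~\ref{sec:moments}. An example in
Section~\ref{sec:example} shows that no exponent smaller than $2n+2$ would do.

\section{Upper bound via an explicit flux}\label{sec:upper}
We use the Benamou--Brenier inequality in the following form
(\cite{BB}; see~\cite[Theorem~8.3.1]{AGS}). Let $(m_s)_{s\in[0,1]}$ be a weakly
continuous curve of probability measures on $\R^d$ with finite second moments. Let
$v_s(z)$ be a Borel vector field, square integrable for $m_s(dz)\,ds$, such that
$\partial_sm_s+\nabla\cdot(m_sv_s)=0$ in the sense of distributions. Then
\begin{equation}\label{eq:BB}
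W_2^2(m_0,m_1)\le\int_0^1\!\!\int|v_s|^2\,dm_s\,ds.
\end{equation}

\begin{Prop}\label{prop:upper}
Suppose that $\E X=\E Y=0$ and that $\mathbf{E}(\beta)$ holds. Let
$M=\max\{\E|X|^2,\E|Y|^2\}$. Then, for every $t>1/(2\beta)$,
\begin{equation}\label{eq:series}
W(t)^2\le e^{M/2t}\sum_{j\ge1}\frac{S_j}{j}\,t^{1-j}<\infty.
\end{equation}
\end{Prop}

\begin{proof}
Let $\sigma=\mu-\nu$, and define the bounded continuous vector field
\[
F(z)=\int\!\!\int_0^1x\,\rho_t(z-rx)\,dr\,\sigma(dx).
\]
For each $x$, the fundamental theorem of calculus gives
\[
\rho_t(z-x)-\rho_t(z)=-\nabla_z\cdot\int_0^1x\,\rho_t(z-rx)\,dr.
\]
We integrate against $\sigma$, which has total mass zero. Since $\nabla\rho_t$ is
bounded, the divergence commutes with the integral, and
$\sigma*\rho_t=-\nabla\cdot F$. Hence the densities
$m_s=(1-s)\,\nu*\rho_t+s\,\mu*\rho_t$ and the fields $v_s=F/m_s$ satisfy
$\partial_sm_s+\nabla\cdot(m_sv_s)=0$.

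Since $X$ is centered, Jensen's inequality gives
\[
\mu*\rho_t(z)=\rho_t(z)\,\E e^{\ip{z}{X}/t-|X|^2/2t}\ge e^{-M/2t}\rho_t(z).
\]
The same bound holds for $\nu*\rho_t$, and therefore for $m_s$. Thus
\begin{equation}\label{eq:energy}
\int_0^1\!\!\int|v_s|^2m_s\,dz\,ds\le e^{M/2t}\int\frac{|F|^2}{\rho_t}\,dz.
\end{equation}

It remains to compute the last integral. Completing the square shows that
\[
\int\frac{\rho_t(z-a)\rho_t(z-b)}{\rho_t(z)}\,dz=e^{\ip{a}{b}/t},
\qquad a,b\in\R^d.
\]
Expanding $|F|^2$ and integrating in $z$ first, we get
\begin{align*}
\int\frac{|F|^2}{\rho_t}\,dz
&=\iint\!\int_0^1\!\!\int_0^1\ip{x}{y}\,e^{rr'\ip{x}{y}/t}
   \,dr\,dr'\,\sigma(dx)\,\sigma(dy)\\
&=\sum_{j\ge1}\frac{t^{1-j}}{j\cdot j!}\iint\ip{x}{y}^j\,\sigma(dx)\,\sigma(dy).
\end{align*}
All the integrals and the sum converge absolutely, because
\[
|x||y|\,e^{|x||y|/t}\le|x|e^{|x|^2/2t}\cdot|y|e^{|y|^2/2t}
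\]
and $1/(2t)<\beta$. Finally, by the multinomial theorem,
\begin{equation}\label{eq:multinomial}
\frac1{j!}\iint\ip{x}{y}^j\,\sigma(dx)\,\sigma(dy)
=\sum_{\alpha\in[j]}\frac1{\alpha!}\Big(\int x^\alpha\,\sigma(dx)\Big)^2=S_j.
\end{equation}
The claim now follows from~\eqref{eq:BB} and~\eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Suppose first that $n\ge1$, and subtract the common mean $b$ from $X$ and $Y$.
This does not change $W(t)$. Nor does it change $\Delta_\alpha$ for
$|\alpha|\le n+1$, since $(x-b)^\alpha-x^\alpha$ then has degree at most $n$.
As $S_1=\dots=S_n=0$, Proposition~\ref{prop:upper} gives
\[
t^nW(t)^2\le e^{M/2t}\sum_{j\ge n+1}\frac{S_j}{j}\,t^{n+1-j}.
\]
The sum is a power series in $1/t$ with positive radius of convergence, so the
right side tends to $S_{n+1}/(n+1)$.

Now let $n=0$, and let $\bar\mu$ and $\bar\nu$ be the laws of $X-\E X$ and
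$Y-\E Y$. Splitting the cost of any coupling into squared mean and variance gives
\begin{equation}\label{eq:center}
W(t)^2=|\E X-\E Y|^2+W_2^2(\bar\mu*\rho_t,\bar\nu*\rho_t).
\end{equation}
The first term is $S_1$. The second tends to zero by
Proposition~\ref{prop:upper}, because the term $j=1$ of~\eqref{eq:series} vanishes
for centered measures.
\end{proof}

\section{Lower bound via a polynomial test function}\label{sec:lower}
The Hermite polynomials are defined by
$e^{\ip{x}{a}-|a|^2/2}=\sum_\alpha H_\alpha(x)a^\alpha/\alpha!$. The polynomial
$H_\alpha$ has degree $|\alpha|$, and
\begin{equation}\label{eq:hermite}
\begin{gathered}
\E H_\alpha(G+y)=y^\alpha,\qquad \partial_iH_\alpha=\alpha_iH_{\alpha-e_i},\\
\E\big[H_\alpha(G)H_{\alpha'}(G)\big]=\alpha!\,\Ind{\alpha=\alpha'}.
\end{gathered}
\end{equation}
These identities are classical; Section~\ref{sec:hermite} recalls why they hold.
The next proposition completes the proof of Theorem~\ref{thm:main}.

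\begin{Prop}\label{prop:lower}
If $\E|X|^{2n+2}$ and $\E|Y|^{2n+2}$ are finite and $\mathbf{M}(n)$ holds, then
\[
\liminf_{t\to\infty}t^nW(t)^2\ge\frac{S_{n+1}}{n+1}.
\]
\end{Prop}

\begin{proof}
Let $(U_t,V_t)$ be an optimal coupling of the laws of $G+t^{-1/2}X$ and
$G+t^{-1/2}Y$. By scaling, $\E|U_t-V_t|^2=W(t)^2/t$. Consider the polynomial
\[
P=\sum_{\alpha\in[n+1]}\frac{\Delta_\alpha}{\alpha!}H_\alpha.
\]
The first identity in~\eqref{eq:hermite} gives
\[
\E\big[P(U_t)-P(V_t)\big]=t^{-(n+1)/2}S_{n+1},
\]
and the other two give
\[
\E|\nabla P(G)|^2
=\sum_{i=1}^d\sum_{\alpha\in[n+1]}\alpha_i\frac{\Delta_\alpha^2}{\alpha!}
=(n+1)S_{n+1}.
\]
We have $P(u)-P(v)=\ip{u-v}{A(u,v)}$, where
$A(u,v)=\int_0^1\nabla P\big(su+(1-s)v\big)\,ds$ is a polynomial map of degree at
most $n$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:CS}
S_{n+1}^2\le t^nW(t)^2\cdot\E|A(U_t,V_t)|^2.
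\end{equation}

As $t\to\infty$, $U_t$ converges in law to $G$, and
$\E|U_t-V_t|^2\le W_2^2(\mu,\nu)/t\to0$. Hence $(U_t,V_t)$ converges in law to
$(G,G)$. The polynomial $|A|^2$ has degree at most $2n$, while the moments of
order $2n+2$ of $U_t$ and $V_t$ are bounded for $t\ge1$. By uniform integrability,
\[
\E|A(U_t,V_t)|^2\longrightarrow\E|A(G,G)|^2=\E|\nabla P(G)|^2=(n+1)S_{n+1}.
\]
Since $S_{n+1}>0$, the claim follows from~\eqref{eq:CS}.
\end{proof}

\section{Exact asymptotics under polynomial tails}\label{sec:moments}
This section proves Theorem~\ref{thm:moments}. Proposition~\ref{prop:lower} already
gives the lower bound. For the upper bound, we center the measures as in
Section~\ref{sec:upper}, using~\eqref{eq:center} when $n=0$. It then suffices to
show that
\begin{equation}\label{eq:goal}
\limsup_{t\to\infty}t^nW(t)^2\le\frac{S_{n+1}}{n+1}
\end{equation}
whenever $X$ and $Y$ are centered, have $2n+2$ finite moments, and satisfy
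$\Delta_\alpha=0$ for $|\alpha|\le n$. Here $S_{n+1}=0$ is allowed.

Define the centered random vector
\[
X_t=X\Ind{|X|\le\sqrt t}-\E\big[X\Ind{|X|\le\sqrt t}\big].
\]
It satisfies $|X_t|\le2\sqrt t$, $|X_t|\le|X|+\E|X|$ and $\E|X_t|^2\le\E|X|^2$.
Since $X-X_t$ is the centered version of $X\Ind{|X|>\sqrt t}$,
\begin{equation}\label{eq:trunc}
\|X-X_t\|_2^2\le t^{-n}\,\E\big[|X|^{2n+2}\Ind{|X|>\sqrt t}\big]=o(t^{-n}).
\end{equation}
Define $Y_t$ in the same way, and let $S_j(t)$ be the quantity $S_j$ for the pair
$X_t,Y_t$. This pair satisfies $\mathbf{E}(\beta)$ for every $\beta$. By the
triangle inequality, \eqref{eq:trunc} and Proposition~\ref{prop:upper},
\begin{equation}\label{eq:truncated_series}
W(t)\le\Big(e^{M/2t}\sum_{j\ge1}\frac{S_j(t)}{j}\,t^{1-j}\Big)^{1/2}+o(t^{-n/2}).
\end{equation}

For $|\alpha|\le n+1$, we have $|x^\alpha-y^\alpha|\le c\,|x-y|(1+|x|+|y|)^n$.
The Cauchy--Schwarz inequality and~\eqref{eq:trunc} then give
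$\E X_t^\alpha=\E X^\alpha+o(t^{-n/2})$, and likewise for $Y$. Consequently,
\[
S_j(t)=o(t^{-n})\quad\text{for }1\le j\le n,\qquad S_{n+1}(t)\to S_{n+1}.
\]
For $j\ge n+2$, we use~\eqref{eq:multinomial}, the bound
$|X_t|,|Y_t|\le2\sqrt t$, and the boundedness of the moments of order
$n+2\le2n+2$ to get
\[
j!\,S_j(t)\le\big(\E|X_t|^j+\E|Y_t|^j\big)^2\le c\,(4t)^{j-n-2}.
\]
These terms together contribute at most $c\,e^4t^{-n-1}$ to the sum
in~\eqref{eq:truncated_series}. That sum is therefore
$t^{-n}S_{n+1}/(n+1)+o(t^{-n})$, which proves~\eqref{eq:goal}.\qed

\section{Auxiliary results}

\subsection{Proof of \texorpdfstring{\eqref{eq:hermite}}{the Hermite identities}}
\label{sec:hermite}
The generating function $\eta(x,a)=e^{\ip{x}{a}-|a|^2/2}$ satisfies
\[
\E\eta(G+y,a)=e^{\ip{y}{a}},\qquad
\partial_{x_i}\eta=a_i\eta,\qquad
\E\big[\eta(G,a)\eta(G,b)\big]=e^{\ip{a}{b}}.
\]
Comparing Taylor coefficients at $a=b=0$ gives the three identities.
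Differentiation under the expectation is allowed because $|G|$ has finite
exponential moments of all orders.\qed

\subsection{Optimality of the exponent in Theorem~\ref{thm:moments}}
\label{sec:example}
For $n=0$, the distance $W(t)$ is infinite if exactly one of the measures has a
finite second moment. Let $n\ge1$ and $0<q<2n+2$. We construct measures on $\R$
with finite $q$th moments for which $\mathbf{M}(n)$ holds but
$t^nW(t)^2\to\infty$.

Fix $a$ with $\max\{q,n+1\}<a<2n+2$, and let $h(x)=x^{-a-1}\Ind{x>1}$. The Gram
matrix of $1,x,\dots,x^{n+1}$ on $[-1,1]$ is invertible. So there is a polynomial
$p$ such that $\int_{-1}^1x^jp\,dx=\int x^jh\,dx$ for $0\le j\le n$, but not for
$j=n+1$. Let $\nu$ be uniform on $[-1,1]$, and let $\mu$ have density
$(\frac12-\delta p)\Ind{|x|\le1}+\delta h$, where $\delta>0$ is small enough for
this to be nonnegative. Both measures have finite $q$th moments, and
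$\mathbf{M}(n)$ holds.

Since $0<a-2<2n$, we can choose $b$ with $\frac12<b<\frac{n}{a-2}$. The function
$\psi(x)=\max\{x-t^b,0\}$ is $1$-Lipschitz, so
\[
W(t)\ge\|\psi(X+\sqrt t\,G)\|_2-\|\psi(Y+\sqrt t\,G)\|_2.
\]
As $\psi^2$ is convex, Jensen's inequality bounds the first norm below by
$\|\psi(X)\|_2=c\,t^{-b(a-2)/2}$ for $t\ge1$. The second norm decays faster than
any power of $t$, because $|Y|\le1$ and $b>\frac12$. Since $b(a-2)<n$, we conclude
that $t^nW(t)^2\to\infty$.\qed

\begin{thebibliography}{99}

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, second edition, 2008.

\bibitem{Autran}
A.~Autran.
Second-order Wasserstein response for L\'evy laws.
arXiv:2610.01411, 2026.

\bibitem{BB}
J.-D.~Benamou and Y.~Brenier.
A computational fluid mechanics solution to the Monge--Kantorovich mass transfer
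problem.
\emph{Numer. Math.}, 84:375--393, 2000.

\bibitem{CNW}
H.-B.~Chen and J.~Niles-Weed.
Asymptotics of smoothed Wasserstein distances.
\emph{Potential Anal.}, 56:571--595, 2022. arXiv:2005.00738.

\bibitem{IS}
Yu.~I.~Ingster and I.~A.~Suslina.
\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem{Moser}
J.~Moser.
On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem{NGK}
S.~Nietert, Z.~Goldfeld, and K.~Kato.
Smooth $p$-Wasserstein distance: structure, empirical approximation, and
statistical applications.
In \emph{International Conference on Machine Learning}, 2021. arXiv:2101.04039.

\bibitem{PW}
D.~Paulin and P.~A.~Whalley.
Theoretical guarantees for stochastic gradient sampling methods via Gaussian
convolution inequalities.
arXiv:2604.24632, 2026.

\bibitem{Peyre}
R.~Peyre.
Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of
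Wasserstein distance.
\emph{ESAIM Control Optim. Calc. Var.}, 24:1489--1501, 2018. arXiv:1104.4631.

\bibitem{San}
F.~Santambrogio.
\emph{Optimal Transport for Applied Mathematicians}.
Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
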